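# EXACT CONDITIONS FOR INVERSE CHAOS SYNCHRONIZATION BETWEEN BIDIRECTIONALLY COUPLED IKEDA SYSTEMS WITH VARIABLE MULTIPLE TIME DELAYS

Claude

*Autonomous unpublished manuscript*

## ABSTRACT

We study two bidirectionally coupled Ikeda systems with two feedbacks, at least one of which is a negative feedback. For non-linear coupling, and for linear coupling smaller than the relaxation coefficient, we determine exactly the parameters for which some choice of variable time delays gives global inverse chaos synchronization. The coupling can be arbitrarily weak. Both the synchronization and the chaos are proved. The chaos occurs for an open set of initial functions, can have arbitrarily many positive Lyapunov exponents, and persists under all small perturbations of the delays, periodic or not.

PACS number(s): 05.45.Xt, 05.45.Vx, 02.30.Ks, 42.65.Sf

## I. INTRODUCTION

Synchronization of chaotic systems [1] allows a receiver to reproduce the irregular output of a transmitter, and so underlies chaos-based communication. Time delay systems [2] are convenient sources of such signals, since a single equation can generate high-dimensional chaos. The Ikeda model of an optical resonator [3] is a standard example. In inverse synchronization the outputs of two systems become opposite, $x(t)=-y(t)$.

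Inverse synchronization in systems with fixed delays was studied in [4,5], where sufficient stability conditions of Lyapunov type were found. For mutually coupled chaotic maps with fixed delays, zero-lag synchronization was found to require arithmetic relations between the delays [6]. Modulation of the delays brings further effects, among them synchronization by a common modulation [7] and laminar chaos [8], which can also be synchronized [9]. In these studies of delay differential equations the evidence for chaos is numerical or comes from a limiting map. Proofs of chaos in delay equations are less common. They include constructions with specially chosen feedback functions or state-dependent delays, see e.g. [10], and a recent computer-assisted proof of a chaotic invariant set in the Mackey-Glass equation [11].

Two-way communication calls for bidirectional coupling. The work closest to ours is that of Shahverdiev [12] on bidirectionally coupled Ikeda systems with variable multiple delays. It gives a local sufficient stability condition for fixed delays and notes that this condition may conflict with chaos. It then conjectures, with numerical support, that identical systems with variable delays can be inversely synchronized when the condition fails. To our knowledge, neither an exact condition nor a proof that chaos and synchronization coexist has been published for this model.

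In this paper we determine the parameters for which suitable delays produce inverse chaos synchronization. For non-linear coupling the gain inequality that is needed turns out to be the reverse of the stability condition of [12]. The only further obstructions to global synchronization are zero coupling and certain steady states.

The proof uses the known idea of unfolding a delay system into a network of maps [13,14]. In [14] the network weights are set by modulating the feedback gains. Here all gains are prescribed constants and only the delays vary. Generating robust chaos in a delay system by multiplying a phase is an idea found in [15].

## II. SYSTEM MODEL

With the notation $x_{\tau}=x(t-\tau(t))$, the non-linearly coupled systems are

$$\frac{dx}{dt}=-\alpha x-m_1\sin x_{\tau_1}-m_2\sin x_{\tau_2}+K\sin y_{\tau_3},\tag{1}$$

$$\frac{dy}{dt}=-\alpha y-m_1\sin y_{\tau_1}-m_2\sin y_{\tau_2}+K\sin x_{\tau_3},\tag{2}$$

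and the linearly coupled systems are

$$\frac{dx}{dt}=-\alpha x-m_1\sin x_{\tau_1}-m_2\sin x_{\tau_2}+Ky,\tag{3}$$

$$\frac{dy}{dt}=-\alpha y-m_1\sin y_{\tau_1}-m_2\sin y_{\tau_2}+Kx.\tag{4}$$

Here $\alpha>0$ is the relaxation coefficient, $m_{1,2}$ are the feedback strengths and $K$ is the coupling strength. The two systems have equal parameters, which is the existence condition of [12].

Throughout we assume $m_1>0$, while $m_2$ and $K$ may have either sign. For linear coupling we also assume $|K|<\alpha$, which makes all solutions bounded. The delays are continuous functions of time with values in some interval $[0,\tau_{\max}]$.

Put $u=(x-y)/2$, $v=(x+y)/2$ and $p=(u,v)$. The synchronization error is $\Delta=x+y=2v$. Both models take the form

$$\frac{dp}{dt}=-\beta\Big(p-\sum_{i=1}^3 g_i(p_{\tau_i})\Big),\qquad g_i(u,v)=(a_i\sin u\cos v,\; b_i\cos u\sin v),\tag{5}$$

where $\beta=\mathrm{diag}(\beta_u,\beta_v)$. For non-linear coupling,

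$$\beta_u=\beta_v=\alpha,\qquad a_{1,2}=b_{1,2}=-\frac{m_{1,2}}{\alpha},\qquad a_3=-b_3=-\frac K\alpha .$$

For linear coupling,

$$\beta_u=\alpha+K,\quad \beta_v=\alpha-K,\quad a_{1,2}=-\frac{m_{1,2}}{\alpha+K},\quad b_{1,2}=-\frac{m_{1,2}}{\alpha-K},\quad a_3=b_3=0 .$$

In both cases $a_1,b_1<0$. Define

$$\Gamma=\sum_i|a_i|,\qquad G=-\sum_i a_i,\qquad H=-\sum_i b_i .\tag{6}$$

We write $\operatorname{sinc}z=(\sin z)/z$ and $\sigma=-1/\min\operatorname{sinc}\approx4.603$. Note that $|\operatorname{sinc}z|\le1/\sigma$ for $|z|\ge\pi$.

Vectors carry the maximum norm. Initial functions are Lipschitz, with norm $\|\phi\|=\max(\sup|\phi|,\operatorname{Lip}\phi)$. This is no restriction, because a continuous initial function gives a Lipschitz segment after time $\tau_{\max}$.

We say that *inverse chaos synchronization* occurs if there is an open set $U$ of initial functions, meeting the manifold $x=-y$, with two properties. First, along every solution from $U$ the variational equation has an exponentially growing solution. Second, there are $C,\gamma>0$ such that every solution from $U$ satisfies

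$$|\Delta(t)|\le Ce^{-\gamma t}\|\Delta^0\|,\qquad t\ge0,\tag{7}$$

where $\Delta^0$ is the initial error function. The synchronization is *global* if (7) also holds on every bounded set of initial functions, with $C$ depending on the set.

**Theorem.** *(a) If inverse chaos synchronization occurs for some delays, then*

$$K\ne0\quad\text{and}\quad\Gamma>1.\tag{8}$$

*If it is global, then in addition the system*

$$u+G\sin u\cos v=0,\qquad 1+H\cos u\,\operatorname{sinc}v=0\tag{9}$$

*has no real solution.*

*(b) Let (8) hold and $H\neq-1$. For every integer $d\ge1$ and every $\tau_{\min}>0$ there are $T,\delta>0$ and smooth $T$-periodic delays $\tau_i^0\ge\tau_{\min}$ with the following property. Inverse chaos synchronization occurs for all continuous delays with $\sup_t|\tau_i-\tau_i^0|\le\delta$, and it is global if (9) has no real solution.*

*Moreover, along every solution from $U$ there is a $d$-dimensional space of perturbations whose non-zero elements grow at rate at least $(\ln2)/T$. If the $\tau_i$ are $T$-periodic, $U$ is attracted by a compact invariant set of the period map lying in $x=-y$. On this set the period map is semiconjugate to the map $\theta\mapsto3\theta$ of the $d$-torus, and so has topological entropy at least $d\ln3$.*

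If $H=-1$, then $u=v=0$ solves (9). Hence, with no exceptional case, **global inverse chaos synchronization is attainable if and only if (8) holds and (9) has no real solution.** A solution of (9) is either a steady state off the synchronization manifold or a steady state on it that is transversally degenerate.

For non-linear coupling, $\Gamma>1$ reads

$$\alpha<|m_1|+|m_2|+|K|.\tag{10}$$

The stability condition of [12] is the opposite strict inequality, so it excludes inverse chaos synchronization for all delays. For linear coupling, $\Gamma>1$ reads $\alpha+K<|m_1|+|m_2|$.

*Proof of (a).* Along a synchronized solution $(u(t),0)$ the variational equation splits into

$$\dot\xi_u=-\beta_u\Big(\xi_u-\sum_i a_i(\xi_u\cos u)_{\tau_i}\Big),\qquad \dot\xi_v=-\beta_v\Big(\xi_v-\sum_i b_i(\xi_v\cos u)_{\tau_i}\Big).\tag{11}$$

Take such a solution from $U$. Differentiating (7) with respect to the initial function shows that every $\xi_v$ decays. Hence some $\xi_u$ is unbounded.

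If $K=0$, the two equations coincide, which is a contradiction. If $\Gamma\le1$, let $c$ be the initial maximum of $|\xi_u|$ and let $\epsilon>0$. At the first time at which $|\xi_u|$ reached $(c+\epsilon)e^{\epsilon t}$, its derivative would be non-positive by (11), which is impossible. So $|\xi_u|\le c$, again a contradiction.

A solution of (9) with $v\ne0$ is a constant solution of (5) with $\Delta\ne0$. A solution with $v=0$ is a synchronized steady state at which $\xi_v\equiv1$ solves (11). Each is incompatible with (7) holding on all bounded sets. ∎

The condition on (9) is usually explicit.

**Proposition.** *If (9) has no real solution, then $-1<H<\sigma$. The converse holds when $-1<G<\sigma$. For $|H|<1$ there is no solution, whatever the value of $G$.*

*Proof.* The last claim is immediate. The line $u=0$ satisfies the first equation of (9), and $1+H\operatorname{sinc}v$ has no zero exactly when $-1<H<\sigma$. This gives the first claim.

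Now let $-1<G,H<\sigma$ and let $(u,v)$ solve (9). Then $H\ge1$ and $\cos u\operatorname{sinc}v=-1/H<-1/\sigma$, which forces $\cos u<0$. So $u\ne0$ and $\cos v\operatorname{sinc}u=-1/G$. In the same way $G\ge1$ and $\cos v<0$. Multiplying the two relations gives $\operatorname{sinc}2u\,\operatorname{sinc}2v=1/(GH)>\sigma^{-2}$. This is impossible, since $|2u|,|2v|>\pi$. ∎

For example, let $m_1,m_2,K>0$ and $m=m_1+m_2$. For non-linear coupling with $m+K<\sigma\alpha$, global inverse chaos synchronization is attainable exactly when

$$\alpha-m<K<\alpha+m.\tag{12}$$

For linear coupling it is attainable exactly when

$$\alpha+K<m<\sigma(\alpha-K).\tag{13}$$

The parameter sets simulated in [12] are $(\alpha,m_1,m_2,K)=(3,3.1,2.5,0.03)$ for non-linear coupling and $(4,3.2,4.5,0.01)$ for linear coupling. They satisfy these conditions, and continue to do so for every smaller positive $K$.

## III. CONSTRUCTION OF THE TIME DELAYS

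This section proves part (b), so we assume (8) and $H\ne-1$. We call the case in which (9) has no real solution the *global case*.

If the retarded arguments $t-\tau_i(t)$ are held at chosen earlier instants, the solution relaxes to a value computed from its values at those instants. One period of the modulation can therefore carry out a finite computation. We design a computation that attenuates the signal, amplifies $u$ while suppressing $v$, and uses the saturation of the amplifier to triple $d$ phases. We then show that (5) performs this computation accurately enough.

### A. Admissible functions

A *scheme* with $k$ inputs $P_{1-k},\dots,P_0\in\mathbb R^2$ computes in succession

$$P_j=\sum_{i=1}^3\sum_{l<j}\pi_{ijl}\,g_i(P_l),\qquad j=1,\dots,J,\tag{14}$$

where $\pi_{ijl}\ge0$ and $\sum_l\pi_{ijl}=1$ for all $i,j$. A function of the inputs is *admissible* if it is a computed value of some scheme.

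Compositions of admissible functions are admissible. So are convex combinations: concatenate the schemes and average the weights of the steps concerned. By repeating steps, any finite list of admissible functions can be made the last values of one scheme.

The following facts follow from (14) by induction. An admissible function $f=(f_u,f_v)$ is entire. For real arguments its derivatives are bounded, and

$$|f|\le B:=\max\Big(\sum_i|a_i|,\sum_i|b_i|\Big).$$

Changing the sign of all the $u$-inputs changes the sign of $f_u$ and preserves $f_v$. The same holds with $u$ and $v$ exchanged. Consequently $f(0)=0$, there are no quadratic terms, and $|f_v|$ is at most a constant times the largest modulus of the $v$-inputs. For one input, $Df(0)$ is diagonal. We call its entries the $u$- and $v$-*multipliers*.

Let $g=g_1+g_2+g_3$ and consider the planar equation

$$\dot p=-p+g(p).\tag{15}$$

It leaves the square $|p|\le B$ forward invariant. Let $R=((1-h)\,\mathrm{id}+hg)^n$, with $h=S/n\le1$, be the Euler approximation to its time-$S$ map. As $n\to\infty$, $R$ converges to that map in $C^1$ on the square. If $f$ is admissible, so is $(1-h)f+h\,g\circ f$. Hence $R\circ f$ is admissible.

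**Lemma 1.** *In the global case, let $\epsilon>0$. If $S$ and then $n$ are large enough, then $|R_v(p)|\le\epsilon|v|$ for $|p|\le B$. If also $-1<G<\sigma$, then $|R(p)|\le\epsilon|p|$ there.*

*Proof.* In (15) we have $\dot v=-\chi v$, where $\chi=1+H\cos u\operatorname{sinc}v$. Since (9) has no solution, all equilibria lie on $v=0$. By the Proposition, $|H|<\sigma$ and $\chi>0$ on $u=0$.

We first show that $\chi>0$ at every equilibrium $(u_*,0)$ with $u_*\ne0$. Put $\varphi(u)=-G\operatorname{sinc}u$, so that $\varphi(u_*)=1$. Let $I$ be the component of $\{\varphi\ge1\}$ containing $u_*$. It is a compact interval or a point, and in either case it contains a critical point $u_1$ of $\varphi$.

The curve $v=\arccos(1/\varphi(u))$, $u\in I$, passes through $(u_*,0)$ and satisfies the first equation of (9). So $\chi$ has constant sign on it. If $u_1=0$, the sign is positive. Otherwise $\tan u_1=u_1$ and $|u_1|>\pi$, so $|H\cos u_1|=|H\operatorname{sinc}u_1|<1$, and the sign is again positive.

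Next we claim that for all large $S$ the time averages $S^{-1}\int_0^S\chi\,dt$ have a positive lower bound that is uniform over orbits in the square. Otherwise a weak limit of occupation measures would be an invariant probability measure for which the mean of $\chi$ is non-positive. By the Poincaré recurrence theorem, almost every point for this measure is recurrent.

For a planar flow, a recurrent point is an equilibrium or a periodic point, and a periodic orbit surrounds an equilibrium [16]. A periodic orbit cannot meet the invariant line $v=0$, which contains all the equilibria, so there are no periodic orbits. The measure is thus carried by equilibria, where $\chi>0$. This contradiction proves the claim. Hence $|v(t)|\le Ce^{-ct}|v(0)|$ on the square, with $c>0$.

If $-1<G<\sigma$, then after a uniformly bounded time $|v|\le\pi/2$. From then on the bracket in $\dot u=-u(1+G\operatorname{sinc}u\cos v)$ has a positive lower bound. So $u$ obeys an estimate of the same form.

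The estimates pass to $R$ by the mean value theorem. Indeed, the difference between $R$ and the time-$S$ map is $C^1$-small and vanishes at the origin, and its $v$-component vanishes on $v=0$. ∎

### B. A reference signal

The weights in (14) sum to one, so a signal can be attenuated only by mixing it with another value. For this purpose we maintain a reference value $w$ close to zero.

**Lemma 2.** *There is an admissible function $E$ of one input whose $v$-multiplier has modulus at most $1/4$, and for which one of the following holds:*

*(i) the $u$-multiplier has modulus at most $1/4$;*

*(ii) $E_u(u,0)=u-cu^3+O(u^5)$ with $c>0$.*

*In the global case we can also require $|E_v(p)|\le|v|/4$ for all $p$. If in addition $-1<G<\sigma$, we can require $|E(p)|\le|p|/4$ for all $p$.*

*Proof.* Suppose $G<-1$. Then $g$ has $u$-multiplier $-G>1$. The admissible function $g_1\circ g^j+g_2+g_3$, where $g^j$ is the $j$-th iterate, has $u$-multiplier $a_1(-G)^j+a_2+a_3$. This is negative for large $j$. So some convex combination of the two functions has $u$-multiplier zero. If $H<-1$, the same argument gives a function with $v$-multiplier zero.

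Let $Q$ be the composition of the functions so obtained, or $Q=g$ if neither inequality holds. Put $E=R\circ Q$.

The time-$S$ map of (15) has multipliers $e^{-(1+G)S}$ and $e^{-(1+H)S}$, and $H\ne-1$. So for large $S$ and $n$ each multiplier of $E$ is zero or small, except the $u$-multiplier when $G=-1$.

In that case $\sum a_i=1$, so every admissible function of one input has $u$-multiplier $1$. On $v=0$ an Euler step is $u\mapsto u-hu^3/6+O(u^5)$. The cubic coefficient of $E_u(u,0)$ is therefore that of $Q_u(u,0)$ minus $S/6$. This gives (ii) for large $S$.

The remaining claims follow from Lemma 1, because $|Q|\le B$, $|Q_v|\le C|v|$ and $|Q(p)|\le C|p|$. ∎

### C. Selective amplification

The next lemma is where the conditions (8) enter.

**Lemma 3.** *For every real $\Lambda$ there is an admissible function $M_\Lambda(p,w)$ with $M_\Lambda(p,0)=(\Lambda u,0)+O(|p|^3)$.*

*Proof.* Let $\mathcal S$ be the set of multiplier pairs of $f(\cdot,0)$, where $f(p,w)$ is admissible. It is convex and closed under componentwise multiplication. It contains $(a_i,b_i)$, as is seen from $f=g_i(p)+\sum_{i'\ne i}g_{i'}(w)$. Hence it contains $(a_1^2,b_1^2)$.

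For linear coupling, combine $(a_1,b_1)$ and $(a_1^2,b_1^2)$ with weights proportional to $-b_1$ and $1$. The result is a positive multiple of $(a_1(a_1-b_1),0)$.

For non-linear coupling, these two pairs are a negative and a positive multiple of $(1,1)$. A convex combination of one of them with $(a_3,-a_3)$ is a positive multiple of $(a_3,0)$.

Since $K\ne0$, in both cases $\mathcal S$ contains a non-zero point of the first axis. Multiplication by $(a_1,b_1)$ reverses its sign. Hence $\mathcal S\supset[-c,c]\times\{0\}$ for some $c>0$.

Now choose $f_i$ with multipliers $(\pm c\operatorname{sign}a_i,0)$. Then $\sum_ig_i\circ f_i$ has multipliers $(\pm\Gamma c,0)$, so $c$ may be replaced by $\Gamma c$. Since $\Gamma>1$, the set $\mathcal S$ contains the whole axis. ∎

We now fix an admissible *amplifier* $A(p,w)$ with

$$A(p,0)=(\Lambda u,0)+O(|p|^3),\qquad\Lambda\ge2.\tag{16}$$

We take $A=M_2$, except in two parts of the global case.

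- If $G\ge\sigma$, take $A=g^{2j}\circ M_2$ with $j$ large. Here $\Lambda=2G^{2j}$, while $|g_v|\le|H||v|$ and $|H|<G$.
- If $G\le-1$, take $A=R\circ M_2$, with $R$ from Lemma 1 and $\epsilon$ small. Here the $u$-multiplier of $R$ is at least $1$.

In these two situations we obtain, for all real $p$ and $w$,

$$|A_v(p,w)|\le\lambda|v|+C|w_v|,\qquad 0\le\lambda<\Lambda.\tag{17}$$

Write $A_w=A(\cdot,w)$. The following is a version of Poincaré's classical linearization limit [17].

**Lemma 4.** *The maps $\Psi_n(p)=A_0^n(\Lambda^{-n}p)$ converge locally uniformly on $\mathbb C^2$ to $(\psi(u),0)$. The function $\psi$ is entire, odd, real on the real axis, and not a polynomial.*

*Proof.* On a small complex ball about the origin, $\|DA_0(p)\|\le\Lambda(1+C|p|^2)$. Choose $r>0$ such that this ball contains $|p|\le4r$ and $\prod_{j\ge1}(1+16Cr^2\Lambda^{-2j})\le2$. Induction on $j\le n$ shows that on the ball $|p|\le2r\Lambda^{-n}$,

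$$\|DA_0^j\|\le2\Lambda^j,\qquad |A_0^j|\le4r\Lambda^{j-n}.$$

For $|p|\le r$ and large $n$, the points $A_0(\Lambda^{-n-1}p)$ and $\Lambda^{-n}(u,0)$ lie in this ball. By (16) they differ by $O(\Lambda^{-3n})$. Therefore

$$|\Psi_{n+1}(p)-\Psi_n(u,0)|=O(\Lambda^{-2n}).$$

Taking $v=0$ shows that $\Psi_n(u,0)$ converges, and its $v$-component is zero. The same estimate then shows that $\Psi_n(p)$ has the same limit. The identity $\Psi_{n+j}(p)=A_0^j(\Psi_n(\Lambda^{-j}p))$ extends the convergence to every ball.

The limit $\psi$ is entire, odd and real on the real axis, with $\psi'(0)=1$. It is bounded by $B$ on the real axis, so it is not a polynomial. ∎

### D. A chaotic map that synchronizes

Choose odd degrees $3\le\mu<\nu$ at which $\psi$ has non-zero Taylor coefficients. On $\mathbb C=\mathbb R^2$ define

$$re^{i\theta}\mapsto\varrho(r)e^{3i\theta},\qquad \varrho(r)=\frac{\nu r^\mu-\mu r^\nu}{\nu-\mu}.\tag{18}$$

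The components of this map are sums of homogeneous polynomials of degrees $\mu$ and $\nu$. Since $\varrho(1)=1$ and $\varrho'(1)=0$, we can fix $0<\rho\le1/2$ with $|\varrho'|\le1/2$ on $|r-1|\le\rho$. Let $F(s)$, $s\in\mathbb R^{2d}=\mathbb C^d$, be the product of $d$ copies of (18).

The map $F$ can be approximated in $C^1$ on compact sets by maps with components

$$\tilde F_l(s)=\sum_j c_{lj}\,\psi(\ell_{lj}\cdot s),\qquad c_{lj}\ge0,\quad \ell_{lj}\in\mathbb R^{2d},\tag{19}$$

where the sums are finite. The argument is a familiar one from neural network theory [18]. Differentiating $\psi(\ell\cdot s)$ a total of $\mu$ times in the components of $\ell$, at $\ell=0$, gives $\psi^{(\mu)}(0)$ times any chosen monomial of degree $\mu$. The same holds for $\nu$. These derivatives are $C^1$ limits of finite differences in $\ell$. Negative coefficients are absorbed into $\ell$, because $\psi$ is odd.

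Take inputs $p_1,\dots,p_{2d},w$. Averaging functions from Lemma 3 gives admissible functions $M_{lj}$ whose linear part at $w=0$ is $(\ell_{lj}\cdot(u_1,\dots,u_{2d}),0)$. For large $n$ put $\varepsilon=\Lambda^{-n}$, and define a map $\mathcal F$ by

$$p_l'=\varepsilon\sum_jc_{lj}\,A_w^n(M_{lj})+\Big(1-\varepsilon\sum_jc_{lj}\Big)g(w),\qquad w'=E(w).\tag{20}$$

All its components are admissible. We use scaled coordinates $q=(s,V,\omega)$, given by

$$p_l=\varepsilon(s_l,V_l),\qquad w=(\kappa\omega_1,\kappa^2\omega_2),$$

where $\kappa>0$ is small. The transverse part of $q$ is $q^\perp=(V,\omega_2)$.

Let $(r,\theta)$ denote the $d$ pairs of polar coordinates of $s$, and put $\zeta=(r,V,\omega)$. With $B_1=B\max_l\sum_jc_{lj}$, define

$$W=\{|s|,|V|\le B_1+2,\ |\omega|\le1\},\qquad \mathcal T=\{\max_j|r_j-1|\le\rho,\ |V|\le1,\ |\omega|\le1\}\subset W.$$

**Lemma 5.** *The approximation $\tilde F$, then $n$, and then $\kappa$ can be chosen so that the following hold.*

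*(P1) $\mathcal F$ maps each of $W$ and $\mathcal T$ into its interior.*

*(P2) $|\mathcal F(q)^\perp|\le|q^\perp|/2$ on $W$.*

*(P3) On $\mathcal T$ we have $|\theta'-3\theta|\le1/10$ modulo $2\pi$. Tangent vectors with $|d\zeta|\le|d\theta|$ satisfy $|d\theta'-3\,d\theta|\le|d\theta|/4$ and $|d\zeta'|\le3|d\theta|/2$.*

*(P4) In the global case, either (P2) holds in the whole space, or every compact set is mapped into the interior of $W$ by some iterate of $\mathcal F$.*

*Proof.* At $w=0$ we have $M_{lj}=\varepsilon[(\ell_{lj}\cdot s,0)+O(\varepsilon^2)]$, locally uniformly in complex $s,V$. By Lemma 4 and Cauchy's estimates, $(s',V')\to(\tilde F(s),0)$ in $C^1$ on compact sets as $n\to\infty$. Also, at $w=0$ we have $|s'|,|V'|\le B_1$ for all real inputs.

For fixed $n$, let $\kappa\to0$. On compact sets $(s',V')$ converges in $C^1$ to its value at $w=0$. By the symmetries, $E_u$ is divisible by $w_u$ and $E_v$ by $w_v$, so $\omega'\to DE(0)\omega$ in $C^1$.

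Thus on $W$ the map $\mathcal F$ is as close as we wish, in $C^1$, to

$$(s,V,\omega)\mapsto(\tilde F(s),0,DE(0)\omega).$$

Since $\mathcal F^\perp$ vanishes on $q^\perp=0$, the mean value theorem gives (P2). If $\tilde F$ is close enough to $F$, we also obtain (P3), and (P1) for the coordinates $s$ and $V$.

Property (P1) for $\omega$ is clear in case (i) of Lemma 2. In case (ii), $\omega_1'=\omega_1(1-c\kappa^2\omega_1^2+O(\kappa^4))$. So $|\omega_1'|\le1-c\kappa^2+O(\kappa^4)<1$ on $|\omega|\le1$ for small $\kappa$.

It remains to prove (P4). If $-1<G<\sigma$, then $|w'|\le|w|/4$ and $|p_l'|\le\varepsilon B_1+C|w|$ everywhere. This gives the second alternative. Otherwise (17) holds, and everywhere

$$|V'|\le C(\lambda/\Lambda)^n|V|+C_n\kappa^2|\omega_2|,\qquad|\omega_2'|\le|\omega_2|/4,$$

where $C$ does not depend on $n$ or $\kappa$, and $C_n$ does not depend on $\kappa$. Large $n$ and small $\kappa$ give the first alternative. ∎

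### E. Realization by variable delays

Fix $\mathcal F$, together with a scheme (14) that has $k=2d+1$ inputs and whose last $k$ values are the components of $\mathcal F$. Let $L\ge\max(1,\tau_{\min})$, $t_j=2jL$ and $T=2JL$. For $j=1,\dots,J$, prescribe the retarded arguments $t-\tau_i(t)$ as follows.

- On $[t_{j-1},t_j-L)$ all three equal $t_{-1}$.
- Divide $[t_j-L,t_j)$ into $n_c$ equal cells. In each cell, the $i$-th argument equals $t_l$ on a subinterval of relative length $\pi_{ijl}$.

Extend the delays with period $T$. Their values lie in $[L,2T-2L]$. Smooth the jumps, keeping this range, by changing the delays on a set $Z$ of measure at most $\delta$ per period. This defines $\tau_i^0$.

Let $\tau_i$ be any continuous delays with $|\tau_i-\tau_i^0|\le\delta\le L/2$. Then $L/2\le\tau_i\le2T$, and we take $\tau_{\max}=2T$.

For a solution $p$ of (5), let $p^n$ be its segment on $[nT-2T,nT]$. Let $q_n$ be the vector of samples $p(nT+t_j)$, $1-k\le j\le0$, written in the scaled coordinates. For a solution $\xi$ of the variational equation, define the segment $\xi^n$ and the sample vector $X_n$ in the same way.

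Let $\beta_-$ and $\beta_+$ be the smaller and the larger of $\beta_u,\beta_v$. By (5), the convex set

$$\mathcal B=\{\phi:\ \sup|\phi|\le B+1,\ \operatorname{Lip}\phi\le2\beta_+(B+1)\}$$

is forward invariant and absorbs every bounded set in finite time.

**Lemma 6.** *There is a constant $C\ge1$, independent of $L$, $n_c$ and $\delta$, with the following property. Given $\eta>0$, take $L$ large, then $n_c$ large and $\delta$ small. Then, whenever $p^n\in\mathcal B$,*

$$|q_{n+1}-\mathcal F(q_n)|\le\eta,\qquad|X_{n+1}-D\mathcal F(q_n)X_n|\le\eta\|\xi^n\|,\tag{21}$$

$$\|\xi^{n+1}\|\le C\|\xi^n\|,\qquad\|\xi^{n+4}\|\le C|X_n|+\eta\|\xi^n\|.\tag{22}$$

*Proof.* We may take $n=0$. All constants below are independent of $L$, $n_c$ and $\delta$. Both $z=p$ and $z=\xi$ satisfy

$$\dot z=-\beta\Big(z-\sum_i y_i(t-\tau_i)\Big),\tag{23}$$

with $y_i=g_i(p)$ and $y_i=Dg_i(p)\xi$ respectively.

The delays are at least $L/2$. So on any interval of length $L/2$ the forcing in (23) uses only values from before that interval, and the running maximum of $|\xi|$ grows by at most a fixed factor. The interval $[0,4T]$ consists of $16J$ such intervals.

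It follows from this and (23) that $\xi$ and $Dg_i(p)\xi$ are bounded and Lipschitz on $[-2T,4T]$, with constants $C\|\xi^0\|$. This proves the first inequality of (22). The functions $p$ and $g_i(p)$ are bounded and Lipschitz with constant $C$.

Variation of constants gives

$$z(t_j)=e^{-\beta L}z(t_j-L)+\sum_i\int_{t_j-L}^{t_j}\beta e^{-\beta(t_j-t)}\,y_i(t-\tau_i(t))\,dt .$$

Replace the retarded arguments by the piecewise constant ones. The error is $O(\delta)$, by the Lipschitz bound outside $Z$ and the bound on the measure of $Z$.

The kernel has total variation at most $\beta_+$. So the resulting weight of $y_i(t_l)$ is $\pi_{ijl}(1-e^{-\beta L})+O(L/n_c)$. With $\eta_0=e^{-\beta_-L}+L/n_c+\delta$ we obtain

$$z(t_j)=\sum_{i,l}\pi_{ijl}\,y_i(t_l)+O(\eta_0),\tag{24}$$

where for $z=\xi$ the errors carry the factor $\|\xi^0\|$.

Equation (24) is the recursion (14), or its linearization, with a small error. Induction over the $J$ steps gives (21), with $C\eta_0$ in place of $\eta$. Continuing for four periods gives

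$$|\xi(t_j)|\le C|X_0|+C\eta_0\|\xi^0\|,\qquad 1-k\le j\le4J.\tag{25}$$

For $t\in[0,4T]$ outside $Z$, each retarded argument is within $\delta$ of one of these $t_j$. So the forcing in (23) obeys a bound of the form (25). The set $Z$ contributes $O(\delta)\|\xi^0\|$ to the solution, and $|\xi(0)|\le C|X_0|$. Hence $\xi$ obeys a bound of the form (25) on all of $[0,4T]$.

For $t\in[2T,4T]$ the retarded arguments lie in $[0,4T]$, so $\dot\xi$ obeys such a bound there too. Taking $\eta_0$ small completes the proof. ∎

### F. Proof of part (b)

Below, $\eta$ is chosen small in terms of $\mathcal F$ and the constant $C$ only. The delays are then fixed by Lemma 6.

*The open set.* Let $\bar U$ be the set of $\phi\in\mathcal B$ whose sample vector lies in $\mathcal T$, and let $U$ be its interior. By (P1) and (21), for small $\eta$ a solution starting in $\bar U$ has $p^n\in\bar U$ for all $n$. The same invariance holds with $W$ in place of $\mathcal T$.

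For $\vartheta$ in the $d$-torus, let $\phi_\vartheta$ be the piecewise linear interpolation of the samples $s=e^{i\vartheta}$, $V=0$, $\omega=0$, taken constant before the first sample. For large $L$ it lies in $U$, and it lies in the manifold $x=-y$.

*Synchronization.* Let $p^n=(u^n,v^n)\in\mathcal B$ and $Y_n=\|v^n\|$. Integrate (21) and (22) along the line segment in $\mathcal B$ from $(u^n,0)$ to $(u^n,v^n)$. The solution starting from $(u^n,0)$ has $v\equiv0$, so

$$|q_{n+1}^\perp-\mathcal F(q_n)^\perp|\le\eta Y_n,\qquad Y_{n+1}\le CY_n,\qquad Y_{n+4}\le C|q_n^\perp|+\eta Y_n.\tag{26}$$

Enlarge $C$ so that $|q_0^\perp|\le CY_0$. Put $C_1=8C^3$ and require $\eta C_1\le1/4$. If the inequality in (P2) holds at every $q_n$, then

$$|q_n^\perp|\le CY_0(3/4)^n,\qquad Y_n\le C_1CY_0(3/4)^n.\tag{27}$$

This follows by induction. The second bound holds for $n\le3$ because $Y_n\le C^3Y_0$. The first propagates because $1/2+\eta C_1\le3/4$. The second propagates because $C+\eta C_1\le(3/4)^4C_1$.

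Thus (7) holds, with $\gamma=T^{-1}\ln(4/3)$, whenever $p^0\in\mathcal B$ and $q_0\in W$. In particular it holds on $U$.

*Global synchronization.* A bounded set of initial functions enters $\mathcal B$ within a bounded time. Meanwhile $Y_n$ grows by a bounded factor, since the $v$-component of $g_i$ is at most $|b_i||v|$ in modulus.

Under the first alternative of (P4), the bound (27) applies from then on. Under the second, some iterate of $\mathcal F$ maps the compact set of sample vectors with all $|p(t_j)|\le B+1$ into the interior of $W$. Since $\mathcal F$ is Lipschitz, (21) shows that for small $\eta$ the true samples also enter $W$ after that number of periods. Then (27) applies. In both cases (7) holds on every bounded set.

*Lyapunov exponents.* Consider a solution from $\bar U$, and write $X_n=(d\theta_n,d\zeta_n)$. Let $\xi^0$ be the piecewise linear interpolation of a sample vector with $d\zeta_0=0$. Such functions form a $d$-dimensional space.

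Polar coordinates are smooth on the compact set $\mathcal T$. So, after enlarging $C$, we have $\|\xi^0\|\le C|d\theta_0|$, and $|X_n|\le C|d\theta_n|$ whenever $|d\zeta_n|\le|d\theta_n|$. With $C_2=2C^4$ we claim that for all $n$

$$|d\zeta_n|\le|d\theta_n|,\qquad\|\xi^n\|\le C_2|d\theta_n|.\tag{28}$$

Suppose this holds up to $n$. By (21), the polar components of $X_{n+1}$ at $q_{n+1}$ differ from those of $D\mathcal F(q_n)X_n$ at $\mathcal F(q_n)$ by $O(\eta)|d\theta_n|$. For small $\eta$ this is at most $|d\theta_n|/4$. Then (P3) gives

$$|d\theta_{n+1}|\ge\tfrac52|d\theta_n|,\qquad|d\zeta_{n+1}|\le\tfrac74|d\theta_n|.$$

By (22), $\|\xi^{n+1}\|\le C^4|d\theta_0|$ if $n\le2$, and $\|\xi^{n+1}\|\le(C^2+\eta C_2)|d\theta_{n-3}|$ otherwise. This proves (28) for $n+1$.

Hence $|d\theta_n|\ge2^n|d\theta_0|$. Every non-zero perturbation in the $d$-dimensional space therefore grows at rate at least $(\ln2)/T$.

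*Entropy.* We use the standard semiconjugacy construction for expanding maps [19]. On $\bar U$ we have $\theta_{n+1}=3\theta_n+e_n$ modulo $2\pi$, where $|e_n|\le1/5$ and $e_n$ depends continuously on the initial function. Define the continuous map

$$\Theta=\theta_0+\sum_{n\ge0}3^{-n-1}e_n\pmod{2\pi}.$$

Then $|\theta_n-3^n\Theta|\le1/10$ for all $n$. The map $\vartheta\mapsto\Theta(\phi_\vartheta)$ is within $1/10$ of the identity of the torus. It is therefore homotopic to the identity, and so is onto. Thus every orbit of $\theta\mapsto3\theta$ is followed for all time by a synchronized solution, even when the delays are not periodic.

For $T$-periodic delays, let $\Pi$ be the period map. Then $\Theta\circ\Pi=3\Theta$. By (5), the derivatives of the functions in $\Pi^2\bar U$ are bounded and equicontinuous, so this set is relatively compact.

Hence $\mathcal A=\bigcap_{n\ge2}\overline{\Pi^n\bar U}$ is compact, invariant and attracts $\bar U$. By (27) it lies in $x=-y$. Each of the nested compact sets is mapped by $\Theta$ onto the torus, and therefore so is $\mathcal A$. Topological entropy does not increase on passing to a factor [19], so the entropy of $\Pi$ on $\mathcal A$ is at least $d\ln3$. ∎

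## IV. CONCLUSIONS

For bidirectionally coupled Ikeda systems with at least one negative feedback, we have found exactly when variable delays can produce global inverse chaos synchronization. The coupling must be non-zero, the total gain $\Gamma$ must exceed one, and all steady states must be synchronized and transversally non-degenerate. If only an open basin is required and $H\ne-1$, the first two conditions are necessary and sufficient. This settles the conjecture of [12] in the sense of the existence of suitable delays, including at the parameter values used there. Since the suitable delays contain an open set, they can be taken to be trigonometric polynomials, and small chaotic modulations of the kind used in [12] can be added to them.

The delays constructed here are designed for the purpose. They vary rapidly, their retarded arguments are not monotone, and we have not estimated the period $T$ or the tolerance $\delta$. The theorem does not decide whether a given waveform, such as those simulated in [12], produces synchronization. The cases $m_1,m_2\le0$, linear coupling with $|K|\ge\alpha$, and local synchronization at $H=-1$ are not treated.
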